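\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\const}{{\rm const}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf A short proof of the eigenfunction expansion
\bigskip\\
for the linearized Ginzburg--Landau equation}
\vspace{1.5cm}

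Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
We give a short self-contained proof of the theorem of Komech and Kopylova on the
eigenfunction expansion of odd finite energy solutions to the relativistic
Ginzburg--Landau equation linearized at a kink.
The defect in the Parseval identity is a compact operator which commutes with the
Schr\"odinger operator, and therefore it lives on the bound states.
This observation replaces the limiting absorption principle and the scalar expansion theorem.
No Green functions or pseudodifferential operators are needed.
The proof also removes the nonresonance hypothesis and improves the weight exponent
from $s>1$ to $s>1/2$.
\end{abstract}
\end{titlepage}

\section{Introduction}

This paper concerns the linear Hamilton equation
\begin{equation}\label{eq}
\dot X(t)=AX(t),\qquad
A=J\begin{pmatrix}S&0\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-S&0\end{pmatrix},\qquad
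J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $X=(\psi,\dot\psi)$ is an odd function of $x\in\R$, and
\begin{equation}\label{S}
S=-\frac{d^2}{dx^2}+m^2+V(x),\qquad m>0.
\end{equation}
It governs small odd perturbations of a standing kink of the relativistic
Ginzburg--Landau equation. The goal is to expand its finite energy solutions
in eigenfunctions of $A$:
\begin{equation}\label{exp}
X(t)=\sum_{0<|j|\le N}e^{-i\om_jt}C_ja_j+\int_{|\om|\ge m}e^{-i\om t}C(\om)\,a_\om\,d\om.
\end{equation}
This formula enters the computation of the Fermi Golden Rule in the proof of
asymptotic stability of the kink \cite{KK11}.

A.~Komech and E.~Kopylova justified \eqref{exp} in \cite[Theorem 5.4]{KK14},
assuming that $m^2$ is not an eigenvalue or a resonance of $S$.
Their theorem says that the integrals over $m\le|\om|\le M$ converge in the weighted
space $L^2_{-s}\otimes\C^2$ with $s>1$, and tend to the continuous spectral part of $X(t)$
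in the energy norm as $M\to\infty$.
\medskip

We reprove this theorem (see Theorem \ref{main}) in a slightly stronger form:
\medskip\\
$\bullet$ No hypothesis at the edge point $m^2$ is required.
\medskip\\
$\bullet$ The truncated integrals converge absolutely in $L^2_{-s}\otimes\C^2$ for all $s>1/2$,
and also at every point $x$.
\medskip\\
$\bullet$ The convergence in the energy norm is uniform in $t\in\R$.
\medskip

The method is as follows. Let $F$ be the integral transform built from the odd generalized
eigenfunctions of $S$, and let
$$
K=1-F^*F
$$
be the defect in its Parseval identity.
First, $K$ is {\it compact}. This comes from the ordinary Plancherel theorem, because
each eigenfunction is a sum of two exponentials up to a small remainder.
Second, $K$ {\it commutes} with $S$. This is an integration by parts.
So every eigenspace of $K$ with a nonzero eigenvalue is finite-dimensional and invariant
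under $S$, and hence is spanned by bound states.
Thus the Parseval identity holds on the whole continuous subspace.
Finally, we write down $a_\om$ explicitly and find that the truncated integral in \eqref{exp}
is exactly a spectral projection of $X(t)$.

Besides elementary calculus, the proof uses the spectral theorem, the Plancherel theorem,
and two facts on compact operators: a square integrable kernel defines a compact operator,
and a nonzero compact selfadjoint operator has a nonzero eigenvalue of finite multiplicity.
\medskip

We now compare this with earlier work. The proof in \cite{KK14} has four ingredients:
M.~Krein's transformation to a selfadjoint generator, the limiting absorption principle,
a weighted modification of the expansion theorem \cite[Theorem XI.41]{RS3},
and the pseudodifferential calculus for $S^{-1/2}$.
The sequel \cite{KK15} extends the same method to solutions without symmetry,
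which we do not consider. None of these four ingredients is used here.

The expansion theorem for the scalar operator $S$ is classical, and it carries the analytic
difficulty of \eqref{exp}. Its usual proof constructs the Jost solutions at complex energies,
forms the Green function, continues it up to the cut, and then applies Stone's formula or
a contour integration; see \cite[Chapter 4]{Y10}, \cite[Chapter 12]{Newton} and \cite{Y18}.
The edge point and the discrete spectrum are examined separately.
G.~Chen and J.~L\"uhrmann \cite{CL} also start from a resolvent kernel
in their treatment of moving kinks.
Our argument needs none of these steps. Under the hypotheses of \cite{KK14} it uses
only real energies, and it yields at once the Parseval identity,
the absence of singular continuous spectrum, and the finiteness of the discrete spectrum.

The separate tools are known. The construction of the Jost solutions in Section 3 is standard.
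The Hankel operator in Section 4 is the one from Marchenko's equation \cite{Mar},
and its compactness is the easy half of Hartman's theorem \cite{Har}.
The principle that compact errors do not affect continuous spectral states
underlies the method of V.~Enss \cite{Enss}.
The closest work we know is that of H.~Inoue \cite{Inoue}.
He splits the same transform into an explicit part and a Hilbert--Schmidt remainder,
and remarks that the resulting Fredholm property of the wave operator excludes singular continuous
spectrum and infinitely many bound states.
There, however, the Parseval identity and completeness are quoted from \cite{Y10}.
The contribution of the present paper is to derive the Parseval identity itself from compactness.
\medskip

Section 2 fixes the setting, and Section 3 constructs the generalized eigenfunctions of $S$.
Section 4 proves the Parseval identity, and Section 5 deduces the main theorem.
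Section 6 recovers the symplectic normalization.
Appendix A supplies the one extra argument needed when $m^2$ is a resonance.

\section{Spectral representation}

\subsection{Linearization at the kink}

The relativistic Ginzburg--Landau equation is $\ddot\psi=\psi''-U'(\psi)$.
We assume that $U$ is smooth and even, that $U(\psi)>0$ for $\psi\ne\pm a$, and that
$U(\pm a)=0$, $U''(\pm a)=m^2$, where $a>0$. This covers the potentials of \cite{KK14}.

The standing kink is the solution of $s_0'=\sqrt{2U(s_0)}$ with $s_0(0)=0$.
It is odd and increasing, and it tends to $\pm a$ exponentially fast as $x\to\pm\infty$.
The linearization at $s_0$ is \eqref{eq} with $V=U''(s_0)-m^2$.
Thus $V$ is real, even and continuous, and for some $\kappa>0$
\begin{equation}\label{V}
|V(x)|\le\const\cdot e^{-\kappa|x|},\qquad x\in\R.
\end{equation}
We work in $\cH=L^2_\odd(\R)$ with the scalar product $\langle u,v\rangle=\int_\R u\ov v\,dx$.
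Since $V$ is bounded, $S$ is selfadjoint in $\cH$ on the Sobolev space $H^2_\odd(\R)$,
and the odd functions from $C_0^\infty(\R)$ form a core.

\subsection{Spectral condition}

\begin{lemma}\label{pos}
$S\ge0$ and $\Ker S=0$ in $\cH$.
\end{lemma}

\begin{proof}
The function $\zeta=s_0'$ is positive and solves $\zeta''=(m^2+V)\zeta$.
Integrating by parts, we get
$\langle Su,u\rangle=\int|u'-u\zeta'/\zeta|^2dx\ge0$ on the core.
If $Su=0$, then the Wronskian $u'\zeta-u\zeta'$ is constant.
It lies in $L^2$, because $\zeta$ and $\zeta'=U'(s_0)$ are bounded, and so it vanishes.
Hence $u$ is a multiple of $\zeta$, and $u(0)=0$ gives $u=0$.
\end{proof}

Nothing more about the kink will be used.

\subsection{Finite energy solutions}

The energy space is $\cV=H^1_\odd(\R)\oplus\cH$ with the norm
$$
\|(\psi_0,\psi_1)\|_\cV^2=\|\sqrt S\,\psi_0\|^2+\|\psi_1\|^2 .
$$
For $X(0)=(\psi_0,\psi_1)\in\cV$, the solution of \eqref{eq} in $C(\R,\cV)$ is
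\begin{equation}\label{sol}
X(t)=\begin{pmatrix}
\cos t\sqrt S&S^{-1/2}\sin t\sqrt S\\
-\sqrt S\sin t\sqrt S&\cos t\sqrt S
\end{pmatrix}
\begin{pmatrix}\psi_0\\ \psi_1\end{pmatrix}.
\end{equation}
Here \eqref{eq} is understood in the integrated form, and the solution is unique because
$A$ is bounded on each spectral subspace $\Ran\one_{[0,M]}(S)$.
Functions of $S$ act on both components of $X$.
The flow \eqref{sol} commutes with them and preserves $\|\cdot\|_\cV$.
We set
\begin{equation}\label{Xc}
P=\one_{[m^2,\infty)}(S),\qquad X^c(t)=PX(t),\qquad \sigma_c=\{\om\in\R:|\om|\ge m\}.
\end{equation}
In \cite{KK14}, $X^c(t)$ is defined by the spectral projection of $H=iJ\sqrt S$ onto $\sigma_c$.
This is the same function, since $H^2=S$ and $e^{-iHt}=\cos t\sqrt S+J\sin t\sqrt S$.

\section{Generalized eigenfunctions}

\subsection{Jost solutions}

\begin{lemma}\label{jost}
For $k\in\R$, the equation $-f''+Vf=k^2f$ on $x\ge0$ has a solution $f_k(x)$
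which is continuous in $(k,x)$ and satisfies $f_{-k}=\ov{f_k}$ and
\begin{equation}\label{est}
|f_k(x)-e^{ikx}|\le\const\cdot\frac{e^{-\kappa x/2}}{1+|k|},\qquad x\ge0,\quad k\in\R.
\end{equation}
For each $k$, the derivative $f_k'$ is bounded.
\end{lemma}

\begin{proof}
We solve by iteration the Volterra equation
\begin{equation}\label{volt}
f_k(x)=e^{ikx}+\int_x^\infty\frac{\sin k(y-x)}{k}\,V(y)f_k(y)\,dy,
\end{equation}
where the quotient means $y-x$ for $k=0$. For $0\le x\le y$ its modulus is at most
$\min(y,1/|k|)\le(1+y)/(1+|k|)$.
By induction, the $n$-th term of the iteration series is bounded by
$$
\frac1{n!}\Big(\frac{q(x)}{1+|k|}\Big)^n,\qquad
q(x):=\int_x^\infty(1+y)|V(y)|\,dy\le\const\cdot e^{-\kappa x/2}.
$$
So the series converges uniformly. This gives the continuity, the symmetry and \eqref{est}.
Differentiating \eqref{volt} once shows that $f_k'$ is bounded, and differentiating twice
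gives the differential equation.
\end{proof}

\begin{cor}\label{noeig}
$S$ has no eigenvalues in $[m^2,\infty)$.
\end{cor}

\begin{proof}
Let $Su=(m^2+k^2)u$ with $k\ge0$ and $u\in H^2_\odd(\R)$.
The Wronskian of $u$ and $f_k$ is constant and lies in $L^2(0,\infty)$, so it vanishes.
Hence $u$ is a multiple of $f_k$ on $x\ge0$. But $|f_k(x)|\to1$ as $x\to\infty$, so $u=0$.
\end{proof}

\subsection{Odd eigenfunctions}

\begin{lemma}\label{theta}
The quotient $\theta(k)=f_k(0)/f_{-k}(0)$ is defined for real $k\ne0$ and extends to a continuous
function on $\R$. Moreover, $|\theta|=1$, $\theta(-k)=\ov{\theta(k)}$, and $\theta(k)\to1$
as $|k|\to\infty$.
\end{lemma}

\begin{proof}
For $k\ne0$, the solutions $f_k$ and $f_{-k}$ are independent by \eqref{est},
so they cannot both vanish at $x=0$. As they are conjugate, neither does.
If also $f_0(0)\ne0$, all the claims follow from Lemma \ref{jost}.

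If $f_0(0)=0$, the odd extension of $f_0$ is a bounded solution of $Su=m^2u$ which is not in $L^2$.
This is the resonant case, excluded in \cite{KK14}. It is treated in Appendix A.
\end{proof}

For $k\ge0$ we define
\begin{equation}\label{e}
e_k(x)=\frac1{2i}\big[f_k(x)-\theta(k)f_{-k}(x)\big],\qquad x\ge0.
\end{equation}
Then $e_k(0)=0$, and we extend $e_k$ to an odd function on $\R$.
Since $V$ is even, the extension is a classical solution of
\begin{equation}\label{ode}
-e_k''+(m^2+V)e_k=\nu^2e_k,\qquad \nu=\nu(k):=\sqrt{k^2+m^2}.
\end{equation}
The function $e_k(x)$ is bounded and continuous in $(k,x)$, and $e_k\not\equiv0$ for $k>0$.

\section{Orthogonal eigenfunction expansion}

Let $\hH=L^2((0,\infty),dk/\pi)$. For $u\in\cH\cap L^1(\R)$ we put
$$
Fu(k)=\int_\R u(x)\,\ov{e_k(x)}\,dx=2\int_0^\infty u(x)\,\ov{e_k(x)}\,dx,\qquad k>0.
$$

\begin{lemma}\label{comp}
$F$ extends to a bounded operator $\cH\to\hH$, and the operator $K=1-F^*F$ is compact.
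\end{lemma}

\begin{proof}
Write $\hat u(k)=\int_0^\infty e^{-ikx}u(x)\,dx$ for $k\in\R$. By the Plancherel theorem,
\begin{equation}\label{pl}
\frac1\pi\int_\R\hat u(k)\ov{\hat v(k)}\,dk=\langle u,v\rangle,\qquad
\int_\R\hat u(k)\ov{\hat v(-k)}\,dk=0,\qquad u,v\in\cH.
\end{equation}
The second identity holds because $\hat v(-k)$ is the Fourier transform of a function
supported in $x\le0$. Replacing $f_{\pm k}$ by $e^{\pm ikx}$ in \eqref{e}, we obtain
$$
F=F_0+R,\qquad F_0u(k)=i\big[\hat u(k)-\theta(-k)\hat u(-k)\big].
$$
Here $F_0$ is bounded by \eqref{pl}, and $R$ has a square integrable kernel by \eqref{est}.
So $F$ is bounded, and it suffices to show that $1-F_0^*F_0$ is compact.

For a bounded function $\tau$ on $\R$, define the operator $\Gamma_\tau$ in $\cH$ by
$$
\langle\Gamma_\tau u,v\rangle=\frac1\pi\int_\R\tau(k)\,\hat u(k)\ov{\hat v(-k)}\,dk.
$$
By \eqref{pl}, $\|\Gamma_\tau\|\le\sup|\tau|$ and $\Gamma_1=0$.
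Multiply out $F_0u\cdot\ov{F_0v}$ and integrate over $k>0$.
Since $|\theta|=1$, the two diagonal terms give $\langle u,v\rangle$.
The two cross terms give $-\langle\Gamma_\theta u,v\rangle$. Hence
$$
1-F_0^*F_0=\Gamma_\theta=\Gamma_{\theta-1}.
$$
If $\tau\in C_0^\infty(\R)$, then
$$
\langle\Gamma_\tau u,v\rangle=\int_0^\infty\!\!\int_0^\infty h(x+y)\,u(x)\ov{v(y)}\,dx\,dy,
\qquad h(x)=\frac1\pi\int_\R e^{-ikx}\tau(k)\,dk.
$$
This kernel is square integrable because $h$ decays rapidly, so $\Gamma_\tau$ is compact.
By Lemma \ref{theta}, $\theta-1$ is a uniform limit of such functions $\tau$.
Therefore $\Gamma_{\theta-1}$ is compact.
\end{proof}

\begin{lemma}\label{inter}
For every bounded Borel function $\varphi$ on $[0,\infty)$,
\begin{equation}\label{int}
F\varphi(S)=\varphi(\nu^2)F,\qquad \varphi(S)F^*=F^*\varphi(\nu^2).
\end{equation}
In particular, $K$ commutes with $\varphi(S)$.
\end{lemma}

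\begin{proof}
For odd $u\in C_0^\infty(\R)$, integration by parts and \eqref{ode} give $FSu=\nu^2Fu$.
These $u$ form a core and $F$ is bounded, so the identity holds on the domain of $S$.
Thus $F(S+1)^{-1}=(\nu^2+1)^{-1}F$. The first formula follows for polynomials in $(\lambda+1)^{-1}$,
and then for all $\varphi(\lambda)$ by the Weierstrass theorem and bounded pointwise limits.
The second formula follows by taking adjoints.
\end{proof}

These two lemmas already imply the Parseval identity.

\begin{pro}\label{pars}
$F^*F=P$, and the projection $1-P$ has finite rank.
\end{pro}

\begin{proof}
Since $\nu^2\ge m^2$, formula \eqref{int} gives $F(1-P)=0$. Hence $K(1-P)=1-P$.

The operator $KP$ is compact and selfadjoint, and it commutes with $(S+1)^{-1}$.
Suppose that $KP\ne0$. Then it has an eigenspace with a nonzero eigenvalue.
This space is finite-dimensional, lies in $\Ran P$, and is invariant under $(S+1)^{-1}$.
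So it contains an eigenfunction of $S$ with an eigenvalue in $[m^2,\infty)$,
contrary to Corollary \ref{noeig}.

Thus $KP=0$ and $K=1-P$. A compact projection has finite rank.
\end{proof}

So the spectrum of $S$ below $m^2$ consists of finitely many eigenvalues,
which are positive by Lemma \ref{pos}. Hence $S\ge\delta>0$, and $\|\cdot\|_\cV$ is
equivalent to the norm of $H^1\oplus L^2$.

We also record that, for $g\in\hH$ with bounded support,
\begin{equation}\label{adj}
F^*g(x)=\frac1\pi\int_0^\infty g(k)\,e_k(x)\,dk\qquad\text{for almost all }x.
\end{equation}
Indeed, both sides are odd, and by the Fubini theorem they have the same scalar product with
every odd $u\in C_0^\infty(\R)$.

\section{Non-orthogonal eigenfunction expansion}

Let $L^2_{-s}$ be the space with the norm $\|(1+x^2)^{-s/2}u\|_{L^2(\R)}$.
For $\om\in\sigma_c$ we set
\begin{equation}\label{a}
a_\om(x)=\begin{pmatrix}1/|\om|\\-i\sgn\om\end{pmatrix}e_k(x),\qquad k=\sqrt{\om^2-m^2}.
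\end{equation}
By \eqref{ode}, $Aa_\om=-i\om\,a_\om$ in the classical sense.
The function $a_\om(x)$ is bounded and continuous in $(\om,x)$.
By dominated convergence, $a_\om$ is therefore a bounded continuous function of $\om\in\sigma_c$
with values in $L^2_{-s}\otimes\C^2$ for every $s>1/2$.

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Let $X(0)=(\psi_0,\psi_1)\in\cV$ and $s>1/2$, and put
\begin{equation}\label{C}
C(\om)=\frac{\om^2F\psi_0(k)+i\om F\psi_1(k)}{2\pi k},\qquad k=\sqrt{\om^2-m^2}>0.
\end{equation}
i) For all $M>m$ and $t\in\R$, the integral
\begin{equation}\label{XM}
X^c_M(t)=\int_{m\le|\om|\le M}e^{-i\om t}C(\om)\,a_\om\,d\om
\end{equation}
converges absolutely in $L^2_{-s}\otimes\C^2$, and also at every $x\in\R$.
The two values agree almost everywhere.
\medskip\\
ii) $X^c_M(t)=\one_{[m^2,M^2]}(S)X(t)\in\cV$, and
\begin{equation}\label{conv}
\sup_{t\in\R}\|X^c(t)-X^c_M(t)\|_\cV\to0,\qquad M\to\infty.
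\end{equation}
\end{theorem}

\begin{proof}
{\it i)} On the two halves of $\sigma_c$ substitute $\om=\pm\nu(k)$, so that $|d\om|=k\,dk/\nu$. Then
\begin{equation}\label{sub}
C(\om)\,|d\om|=c_\pm(k)\,\frac{dk}\pi,\qquad c_\pm:=\tfrac12\big(\nu F\psi_0\pm iF\psi_1\big).
\end{equation}
The functions $c_\pm$ are square integrable, and hence integrable, on bounded intervals.
So $C$ is integrable over $m\le|\om|\le M$.
Both kinds of convergence follow, because $a_\om(x)$ is bounded.
By the Fubini theorem, the two integrals have the same scalar product with every test function.
\medskip\\
{\it ii)} Let $\chi=\one_{[m^2,M^2]}$. By \eqref{sol} and \eqref{int},
\begin{align*}
F\chi(S)X(t)&=\chi(\nu^2)
\begin{pmatrix}\cos\nu t&\nu^{-1}\sin\nu t\\-\nu\sin\nu t&\cos\nu t\end{pmatrix}
\begin{pmatrix}F\psi_0\\F\psi_1\end{pmatrix}\\
&=\chi(\nu^2)\sum_\pm e^{\mp i\nu t}c_\pm\begin{pmatrix}1/\nu\\ \mp i\end{pmatrix}.
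\end{align*}
Apply $F^*$. The left side becomes $\chi(S)X(t)$ by Proposition \ref{pars}.
The right side becomes $X^c_M(t)$ by \eqref{adj}, \eqref{a} and \eqref{sub}.
Consequently, by energy conservation and the spectral theorem,
$$
\|X^c(t)-X^c_M(t)\|_\cV=\|\one_{(M^2,\infty)}(S)X(t)\|_\cV
=\|\one_{(M^2,\infty)}(S)X(0)\|_\cV\to0 .\qedhere
$$
\end{proof}

The remaining part $(1-P)X(t)$ is the finite sum in \eqref{exp}.
Indeed, choose an orthonormal basis $u_1,\dots,u_N$ of $\Ran(1-P)$ with
$Su_j=\om_j^2u_j$ and $0<\om_j<m$. Then \eqref{sol} gives this sum with
$$
\om_{-j}=-\om_j,\qquad
a_{\pm j}=\begin{pmatrix}1/\om_j\\ \mp i\end{pmatrix}u_j,\qquad
C_{\pm j}=\tfrac12\big(\om_j\langle\psi_0,u_j\rangle\pm i\langle\psi_1,u_j\rangle\big).
$$

\begin{remark}
The functions \eqref{a} are those of \cite{KK14}, up to a scalar factor which is absorbed
in $C(\om)$. There one takes an odd solution $e$ of \eqref{ode} with $\nu=|\om|$ and sets
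$a_\om=(S^{-1/2}e,\,-i\sgn\om\;e)$, where $S^{-1/2}$ is extended continuously to $L^2_{-s}$.
For $k>0$ every odd solution is a multiple of $e_k$.
Further, by \eqref{int} and \eqref{adj}, $S^{-1/2}$ maps the average of $e_k$ over an interval
of $k$ to the average of $e_k/\nu(k)$. Shrinking the interval to a point, we see that
any such extension maps $e_k$ to $e_k/|\om|$.
\end{remark}

\section{Symplectic normalization}

This section is not needed for Theorem \ref{main}.
It recovers the normalization used in the Fermi Golden Rule.

\begin{lemma}\label{onto}
$FF^*=1$.
\end{lemma}

\begin{proof}
By Proposition \ref{pars}, $F$ is a partial isometry, so it suffices to show that $\Ker F^*=0$.
Let $F^*g=0$. By \eqref{int}, $F^*(\one_Ig)=0$ for every bounded interval $I$.
By \eqref{adj} and continuity, $\int_Ig(k)e_k(x)\,dk=0$ for all $I$ and all $x$.
Hence for almost every $k$ we have $g(k)e_k(x)=0$ at all rational $x$.
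Since $e_k\not\equiv0$, this gives $g=0$.
\end{proof}

For $|\om|>m$ put $b_\om=|\om|(2\pi k)^{-1/2}a_\om$.
For $G\in L^2(\sigma_c)$ with bounded support put $X_G=\int G(\om)\,b_\om\,d\om$.

\begin{pro}
For such functions $G$, $G_1$, $G_2$ we have $AX_G=X_{-i\om G}$ and
\begin{equation}\label{norm}
\langle X_{G_1},X_{G_2}\rangle_\cV=\int_{\sigma_c}|\om|\,G_1\ov{G_2}\,d\om,\qquad
\langle X_{G_1},JX_{G_2}\rangle=i\int_{\sigma_c}\sgn\om\;G_1\ov{G_2}\,d\om .
\end{equation}
\end{pro}

\begin{proof}
The substitution $\om=\pm\nu(k)$ and \eqref{adj} give
$$
X_G=F^*\sum_\pm\sqrt{\pi k/2}\;G(\pm\nu)\,v_\pm,\qquad
v_\pm=\begin{pmatrix}1/\nu\\ \mp i\end{pmatrix}.
$$
By \eqref{int}, $S$ acts under $F^*$ as multiplication by $\nu^2$.
This gives $AX_G=X_{-i\om G}$.
By Lemma \ref{onto}, $F^*$ is an isometry, so both forms in \eqref{norm} can be computed
at each $k$ in $\C^2$. The vectors $(1,\mp i)$ are orthogonal and have squared length $2$, while
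$$
v_\pm\cdot\ov{Jv_\pm}=\pm2i/\nu,\qquad v_\pm\cdot\ov{Jv_\mp}=0.
$$
Since $k\,dk=|\om|\,|d\om|$, we obtain \eqref{norm}.
\end{proof}

The second identity in \eqref{norm} is the meaning of the relation
$\langle b_\om,Jb_{\om'}\rangle=i\sgn\om\;\delta(\om-\om')$ from \cite[Section 6]{KK14}.

\appendix
\section{The resonant case}

Here we finish the proof of Lemma \ref{theta} when $f_0(0)=0$.
Only the continuity of $\theta$ at $k=0$ remains to be shown.

Let $\varepsilon=\kappa/3$, and allow complex $k$ in the strip $|{\rm Im}\,k|<\varepsilon$.
For $0\le x\le y$ we have $|e^{ikx}|\le e^{\varepsilon x}$ and
$|k^{-1}\sin k(y-x)|\le ye^{\varepsilon y}$.
By induction, the $n$-th term of the iteration series for \eqref{volt} is holomorphic in $k$
and is bounded by
$$
e^{\varepsilon x}\,\frac{p(x)^n}{n!},\qquad
p(x):=\int_x^\infty ye^{2\varepsilon y}|V(y)|\,dy<\infty .
$$
Hence $f_k(0)$ is holomorphic in the strip, and $\theta(k)=f_k(0)/f_{-k}(0)$ is meromorphic there.
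Since $|\theta(k)|=1$ for real $k\ne0$, there is no pole at $k=0$. \qed

\end{document}
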